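\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The Jain--Khare Models]{Harmonic Polynomials and Integrals of Motion of the Jain--Khare Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jain--Khare models and their finite-range extensions are versions of the Calogero--Sutherland models whose ground state couples only nearby particles. Auberson, Jain and Khare conjectured that every polynomial solution of the associated Laplace equation is symmetric. This paper proves the conjecture, at every positive coupling, for open chains of at least six particles and rings of at least ten, and shows that it fails for the open chain of three. All solutions are found, for any range of interaction once the number of particles is large enough, and there is a similar classification on the circle. It is also shown that no model of this kind on a connected graph with at least four vertices is completely integrable, unless the graph is complete.
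\end{abstract}

\maketitle

\section{Introduction}

The ground state of a Calogero--Sutherland model is a product over all pairs of particles. The excited states are the ground state times symmetric polynomials, and there are as many commuting integrals as particles \cite{OP}. Jain and Khare \cite{JK} kept only the factors belonging to neighboring particles. The resulting Hamiltonian contains a three-body term and is related to the short-range Dyson model of spectral statistics. It has been extended to interactions of any finite range \cite{PBOC}, \cite{TJK} and to arbitrary graphs \cite{SC}.

How much of the solvability survives has remained unclear. Auberson, Jain and Khare \cite[Section 2]{AJK} reduced the search for polynomial excitations to a generalized Laplace equation. From the cases of degree three and four, with three and four particles, they conjectured that all its polynomial solutions are symmetric, both for the open chain and for the ring. Enciso, Finkel, Gonz\'{a}lez-L\'{o}pez and Rodr\'{\i}guez \cite{E1}, \cite{E2} constructed invariant spaces of polynomials and diagonalized the Hamiltonian on them. On the circle a few excited states are known \cite{EGKP}, \cite{TJK}, and the existence of others is left open in \cite{TJK}. The models are described as non-integrable in \cite{EGKP} and as integrable in \cite{TJK}; we know of no earlier proof of either statement.

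Here we show that, apart from finitely many particle numbers for each range, the known polynomial eigenfunctions are the only ones. No symmetry and no bound on the degree are assumed. The main step is an obstruction which appears when two neighboring pairs of particles collide simultaneously. It is a sequence of numbers whose signs are determined by means of a $_{2}F_{1}$ generating function. We then decide the question of integrability for every connected graph. The paper ends with the application to wave functions and a list of the small cases left open.

\section{Overview of Results}

Let $G$ be a simple graph with $N$ vertices, edge set $E(G)$ and adjacency matrix $(A_{ij})$. Write $i\sim j$ for adjacent vertices, and fix $k>0$. Set
\begin{align*}
\chi (x)&=\frac{1}{x}, & \psi _{0}&=\prod_{ij\in E(G)}|x_{i}-x_{j}|^{k} &&\text{on the line,}\\
\chi (x)&=\frac{1}{2}\cot \frac{x}{2}, & \psi _{0}&=\prod_{ij\in E(G)}\Big|\sin \frac{x_{i}-x_{j}}{2}\Big|^{k} &&\text{on the circle.}
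\end{align*}
The Hamiltonian is $H=-\Delta +V+\omega ^{2}|x|^{2}$, with $\omega =0$ on the circle, where
\begin{equation}
V=\frac{\Delta \psi _{0}}{\psi _{0}}=2k\sum_{ij\in E(G)}\chi '(x_{i}-x_{j})+k^{2}\sum_{i}\Big(\sum_{j\sim i}\chi (x_{i}-x_{j})\Big)^{2}.  \label{V}
\end{equation}
Conjugating $\Delta -V$ by $\psi _{0}$ gives
\begin{equation*}
L=\Delta +2k\sum_{ij\in E(G)}\chi (x_{i}-x_{j})(\partial _{i}-\partial _{j}).
\end{equation*}
The \emph{open chain} $P_{N}^{r}$ has $N$ consecutive integers as vertices, with $i\sim j$ when $0<|i-j|\leq r$. The \emph{ring} $C_{N}^{r}$ is defined in the same way with distance modulo $N$. The Jain--Khare models are the cases $r=1$, and we write $P_{N}=P_{N}^{1}$. Let $\bar{x}$ be the mean of the $x_{i}$, and let $\tau _{m}=\sum_{i}(x_{i}-\bar{x})^{m}$.

\begin{definition}
$\mathcal{H}(G)$ is the graded space of translation-invariant polynomials $f$ with $Lf=0$, where $\chi (x)=1/x$. A connected graph is \emph{rigid} if $\mathcal{H}(G)=\mathbf{C}$.
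\end{definition}

\subsection{The harmonic polynomials:}

\begin{theorem}
\label{T1}Let $k>0$ and $r\geq 1$. Then
\begin{equation*}
\mathcal{H}(P_{N}^{r})=\mathbf{C}\ \text{ for }N\geq 5r+1,\qquad
\mathcal{H}(C_{N}^{r})=\mathbf{C}\oplus \mathbf{C}\tau _{3}\ \text{ for }N\geq 6r+4.
\end{equation*}
For these graphs every polynomial solution of $Lf=0$, and every polynomial eigenfunction of $L-2\omega \sum x_{i}\partial _{i}$, lies in $\mathbf{C}[\bar{x},\tau _{2}]\,\mathcal{H}(G)$. In particular it is symmetric.
\end{theorem}

Some lower bound on $N$ is needed. Section \ref{three} gives a non-symmetric element of $\mathcal{H}(P_{3})$ of degree $7$ for one value of $k$.

\subsection{Eigenfunctions on the circle:}

Let $u_{\pm }=\sum_{j}e^{\pm \mathrm{i}(x_{j}-\bar{x})}$.

\begin{theorem}
\label{T2}Let $G=C_{N}^{r}$ with $N\geq 6r+4$, and let $k>0$. On the circle, every translation-invariant eigenfunction of $L$ which is holomorphic near $x=0$ lies in the span of
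\begin{equation*}
1,\qquad u_{+},\qquad u_{-},\qquad u_{+}u_{-}-\frac{N}{1+2kr}.
\end{equation*}
\end{theorem}

An eigenfunction of total momentum $\kappa $ is $e^{\mathrm{i}\kappa \bar{x}}$ times a translation-invariant one. Thus, up to Galilei boosts, the states listed in \cite{TJK} span all trigonometric polynomial eigenfunctions.

\subsection{Integrals of motion:}

Fix a ball in $\mathbf{R}^{N}$ on which $V$ is regular. An \emph{integral} is a linear differential operator, with smooth coefficients on this ball, which commutes with $H$. Let $SO(N-1)$ be the group of rotations fixing $(1,\ldots ,1)$.

\begin{theorem}
\label{T3}Let $G$ be connected and not complete.

\begin{enumerate}
\item On the circle, every integral is a polynomial in $H$ and $\sum_{i}\partial _{i}$.

\item On the line, for any $\omega $, the principal symbol of every integral is an $SO(N-1)$-invariant polynomial. If $N\geq 4$, there are at most three algebraically independent commuting integrals, so $H$ is not completely integrable.
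\end{enumerate}

The same holds for classical integrals which are polynomial in the momenta.
\end{theorem}

\section{Symbolic Calculus}

When two adjacent particles are a small distance $2a$ apart, the singular part of $2L$ is the Bessel operator
\begin{equation*}
B_{a}=\partial _{a}^{2}+\frac{2k}{a}\partial _{a},\qquad B_{a}a^{m}=m(m-1+2k)a^{m-2}.
\end{equation*}
Let $\mathcal{A}$ be any differential operator in other variables. Then $\mathcal{A}+B_{a}$ preserves parity in $a$. It is injective on polynomials odd in $a$, as one sees from the lowest power of $a$. Also, if $(\mathcal{A}+B_{a})f$ has no pole at $a=0$, then $f$ has no term linear in $a$.

Define
\begin{equation*}
\varepsilon _{j}(a)=\frac{a^{2j}}{4^{j}j!(k+\frac{1}{2})_{j}},\qquad
e_{j}(a)=\frac{a^{2j+1}}{4^{j}(\frac{3}{2})_{j}(k+1)_{j}},\qquad
w_{j}=\frac{(\frac{3}{2})_{j}(k+1)_{j}}{j!(k+\frac{3}{2})_{j}}.
\end{equation*}
Then $B_{a}\varepsilon _{j}=\varepsilon _{j-1}$ and $B_{a}e_{j}=e_{j-1}$ for $j\geq 1$, and
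\begin{equation}
\partial _{a}\varepsilon _{j+1}=\frac{w_{j}}{2k+1}e_{j},\qquad
a\,\varepsilon _{j}=\frac{(2j+2k+1)w_{j}}{2k+1}e_{j}.  \label{shift}
\end{equation}
We compute with coefficients in these bases, where $B_{a}$ is a shift, and evaluate the resulting sums by generating functions. A calculus of this kind for Dunkl operators is used in \cite[Section 3]{D}.

\subsection{The obstruction:}

\begin{lemma}
\label{Z}For every $m\geq 0$,
\begin{equation*}
Z_{m}:=\sum_{i+j=m}w_{i}w_{j}\big((i-j)^{2}-m-2k-1\big)-\sum_{i+j=m-1}w_{i}w_{j}(i-j)^{2}<0.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\theta =z\,d/dz$ and $W=\sum w_{j}z^{j}={}_{2}F_{1}(\frac{3}{2},k+1;k+\frac{3}{2};z)$. Then
\begin{equation*}
\sum_{m}Z_{m}z^{m}=2(1-z)\big(W\theta ^{2}W-(\theta W)^{2}\big)-2W\theta W-(2k+1)W^{2}.
\end{equation*}
Eliminate $\theta ^{2}W$ by the hypergeometric equation
\begin{equation*}
2(1-z)\theta ^{2}W=\big((2k+5)z-2k-1\big)\theta W+3(k+1)zW.
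\end{equation*}
Euler's transformation gives $W=Y/(1-z)$ with $Y={}_{2}F_{1}(k,\frac{1}{2};k+\frac{3}{2};z)$. Substituting,
\begin{equation*}
-\sum_{m}Z_{m}z^{m}=\frac{2(\theta Y)^{2}+(2k+3)Y\theta Y+kY^{2}}{1-z}+\frac{2zY\theta Y+(k+1)Y^{2}}{(1-z)^{2}}.
\end{equation*}
All coefficients of $Y$ are positive, hence so are all coefficients on the right.
\end{proof}

\begin{proposition}
\label{obs}Let $B=B_{a}+B_{b}+B_{c}$, and let $g(a,b,c)$ be a homogeneous polynomial with $Bg=0$. If $(a\partial _{b}+b\partial _{a})g=BF$ for some polynomial $F$, then $g$ does not depend on $c$.
\end{proposition}

\begin{proof}
Assume $g\neq 0$. It is even in each variable, so we may take $F$ odd in $a$ and in $b$. Write
\begin{equation*}
g=\sum g_{ij}(c)\varepsilon _{i}(a)\varepsilon _{j}(b),\qquad
(2k+1)F=\sum F_{ij}(c)e_{i}(a)e_{j}(b).
\end{equation*}
Since $BF$ is a polynomial, $F_{0j}=F_{i0}=0$. By (\ref{shift}),
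\begin{align}
g_{i+1,j}+g_{i,j+1}+B_{c}g_{ij}&=0,  \label{geq}\\
F_{i+1,j}+F_{i,j+1}+B_{c}F_{ij}&=w_{i}w_{j}\big((2i+2k+1)g_{i,j+1}+(2j+2k+1)g_{i+1,j}\big).  \label{Feq}
\end{align}
Let $m$ be the least value of $i+j$ with $g_{ij}\neq 0$. By (\ref{geq}) there are polynomials $h\neq 0$ and $h_{1}$ in $c$ such that
\begin{equation*}
g_{i,m-i}=(-1)^{i}h,\qquad g_{i,m+1-i}=(-1)^{i}(h_{1}+iB_{c}h).
\end{equation*}
By (\ref{Feq}) and induction, $F_{ij}=0$ for $i+j<m$. The equations (\ref{Feq}) with $i+j=m-1$ then give $F_{i,m-i}=(-1)^{i}\rho _{i}h$, where $\rho _{0}=0$ and $\rho _{i+1}-\rho _{i}=2(j-i)w_{i}w_{j}$. Hence
\begin{equation*}
\sum_{i=0}^{m}\rho _{i}=\sum_{i+j=m-1}2(j+1)(j-i)w_{i}w_{j}=\sum_{i+j=m-1}(i-j)^{2}w_{i}w_{j}.
\end{equation*}
Now multiply (\ref{Feq}) by $(-1)^{i}$ and sum over $i+j=m$. The first two terms telescope to zero, leaving
\begin{equation*}
\sum_{i=0}^{m}\rho _{i}\,B_{c}h=\sum_{i+j=m}w_{i}w_{j}\big(2(i-j)(h_{1}+iB_{c}h)-(2j+2k+1)B_{c}h\big).
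\end{equation*}
After symmetrizing in $i,j$ this reads $Z_{m}B_{c}h=0$. By Lemma \ref{Z}, $h$ is constant, so $g$ has degree $2m$. Every term of $g$ has degree at least $2m$ in $(a,b)$, so $c$ does not occur.
\end{proof}

\subsection{Removal of a first-order term:}

The operator $B_{c}$ maps $c^{3}\mathbf{C}[c^{2}]$ bijectively onto $c\,\mathbf{C}[c^{2}]$. By induction on the degree there is a unique linear map $K:\mathbf{C}[c^{2}]\rightarrow c^{3}\mathbf{C}[c^{2}]$ with
\begin{equation}
B_{c}K=KB_{c}-\partial _{c}.  \label{K}
\end{equation}

\begin{lemma}
\label{drift}Let $\mathcal{A}$ be a differential operator with rational coefficients, $\ell $ a linear form and $\delta $ a constant vector field, all in variables other than $c$ and $D$. Let $\mu $ be a constant. Suppose that a polynomial $f=D^{p}f_{0}+D^{p-1}f_{1}+\cdots $, with the $f_{j}$ free of $D$, is annihilated by
\begin{equation*}
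\mathcal{A}+B_{c}+\mu \partial _{D}^{2}+\frac{2k}{D+\ell +c}(\mu \partial _{D}+\delta +\partial _{c}).
\end{equation*}
Then $(\mathcal{A}+B_{c})f_{0}=0$, and there is a polynomial $F$, odd in $c$, such that
\begin{equation*}
(\mathcal{A}+B_{c})F=(\ell \partial _{c}+c\,\delta )f_{0}.
\end{equation*}
\end{lemma}

\begin{proof}
Expanding in descending powers of $D$ gives $(\mathcal{A}+B_{c})f_{0}=0$ and
\begin{align*}
(\mathcal{A}+B_{c})f_{1}&=-2k(\delta +\partial _{c})f_{0},\\
(\mathcal{A}+B_{c})f_{2}&=-2k(\delta +\partial _{c})f_{1}+2k(\ell +c)(\delta +\partial _{c})f_{0}-\mu p(p-1+2k)f_{0}.
\end{align*}
Denote the even and odd parts in $c$ by superscripts $+$ and $-$. Injectivity on odd polynomials and (\ref{K}) show that $f_{0}^{-}=0$ and $f_{1}^{-}=2kKf_{0}$. Therefore
\begin{equation*}
(\mathcal{A}+B_{c})Kf_{1}^{+}=-2kK\delta f_{0}-\partial _{c}f_{1}^{+}=-\delta f_{1}^{-}-\partial _{c}f_{1}^{+}.
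\end{equation*}
The odd part of the equation for $f_{2}$ shows that $F=f_{2}^{-}/(2k)-Kf_{1}^{+}$ has the required property.
\end{proof}

\section{Properties of the harmonic polynomials}

On the line, for homogeneous $g\in \mathcal{H}(G)$ and any real $j$, the product rule gives
\begin{equation}
L(\tau _{2}^{j}g)=2j\big(2j+2\deg g+N-3+2k|E(G)|\big)\tau _{2}^{j-1}g.  \label{rad}
\end{equation}

\begin{lemma}
\label{fischer}Let $N\geq 2$. If $L^{j}f$ is a polynomial for all $j\geq 0$, then $f\in \mathbf{C}[\bar{x},\tau _{2}]\,\mathcal{H}(G)$.
\end{lemma}

\begin{proof}
The operator $L$ is the sum of $N^{-1}\partial _{\bar{x}}^{2}$ and an operator in the differences $x_{i}-\bar{x}$. So the hypothesis passes to the coefficients of the powers of $\bar{x}$, and to their homogeneous parts. Let $f$ be one of these parts. By induction on the degree, $Lf\in \mathbf{C}[\tau _{2}]\mathcal{H}(G)$. By (\ref{rad}), $L$ maps this space onto itself. Hence $f$ belongs to it.
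\end{proof}

This reduces the last assertion of Theorem \ref{T1} to the determination of $\mathcal{H}(G)$.

\subsection{Expansion about a cluster:}

Both choices of $\chi $ are allowed in this subsection. A \emph{solution} is a function $f$, holomorphic on a small ball about $0$ in $\mathbf{C}^{N}$, with $Lf=\lambda f$ for some constant $\lambda $. The poles of $Lf$ must cancel, so $(\partial _{i}-\partial _{j})f=0$ on $x_{i}=x_{j}$ for each edge. Equivalently, with $(ij)$ the transposition,
\begin{equation}
(x_{i}-x_{j})^{3}\text{ divides }f-(ij)f\quad \text{whenever }i\sim j.  \label{neu}
\end{equation}

A \emph{cluster} is a set $S$ of at least two vertices inducing a connected subgraph, also denoted by $S$. Let $s$ be the mean of its coordinates, and $y_{j}=x_{j}-s$ for $j\in S$. Let $L_{S}$ be the operator of the graph $S$, with $\chi (x)=1/x$, acting on polynomials in $y$. Each Taylor component of $f$ in $y$ satisfies (\ref{neu}) for the edges of $S$. Those of degree at most $2$ are therefore symmetric, and
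\begin{equation}
f=h+\tfrac{1}{2}\alpha _{S}\sum_{j\in S}y_{j}^{2}+f_{3}+\cdots .  \label{taylor}
\end{equation}
Here $h$ and $\alpha _{S}$ are functions of $s$ and the variables outside $S$. Set $\pi _{S}=|S|^{-1}\partial _{s}h$, which is the common value of the $\partial _{j}f$, $j\in S$, at $y=0$.

\begin{lemma}
\label{nonvan}If $S$ is rigid and $f$ is a nonzero solution, then $h\neq 0$.
\end{lemma}

\begin{proof}
$L_{S}$ lowers the degree in $y$ by two, and $L-L_{S}$ lowers it by at most one. So the lowest Taylor component of $f$ is annihilated by $L_{S}$ and must have degree $0$.
\end{proof}

\begin{lemma}
\label{pairs}Let $S,T$ be disjoint clusters with means $s,t$. Suppose they contain edges $ij$ and $lm$ with $A_{il}-A_{im}-A_{jl}+A_{jm}\neq 0$. Then, where both clusters are collapsed, every solution satisfies
\begin{equation*}
\alpha _{S}+\alpha _{T}=2\chi (s-t)(\pi _{S}-\pi _{T}).
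\end{equation*}
\end{lemma}

\begin{proof}
It suffices to take $S=\{i,j\}$ and $T=\{l,m\}$, since the general case follows by restriction. Put $x_{i},x_{j}=s\pm a$ and $x_{l},x_{m}=t\pm b$. By (\ref{neu}), $f=h+\alpha _{S}a^{2}+\alpha _{T}b^{2}+\cdots $ has no terms linear in $a$ or in $b$. Thus only edges between $S$ and $T$ contribute to the coefficient of $ab$ in $Lf$. The edge $il$ contributes $2k$ times the coefficient of $ab$ in
\begin{equation*}
\chi (s-t+a-b)(\pi _{S}-\pi _{T}+\alpha _{S}a-\alpha _{T}b),
\end{equation*}
which is $-\chi ''(s-t)(\pi _{S}-\pi _{T})-\chi '(s-t)(\alpha _{S}+\alpha _{T})$. The edges $im,jl,jm$ contribute the same quantity with signs $-,-,+$. Hence it vanishes. Finally $\chi ''=-2\chi \chi '$.
\end{proof}

\begin{lemma}
\label{cubic}Let $S$ be a cluster with at least four vertices which is not a cycle. For a solution $f$ and $m\notin S$ let
\begin{equation*}
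\gamma _{m}=\chi '(s-x_{m})(\pi _{S}-\partial _{m}h)+\chi (s-x_{m})\alpha _{S}.
\end{equation*}
There are functions $\beta ,\beta '$ on $y=0$ and constants $\ell _{j}$ such that
\begin{equation}
\beta \deg _{S}(j)+\beta '\ell _{j}+\sum_{m\notin S,\ m\sim j}\gamma _{m}\quad \text{does not depend on }j\in S.  \label{bal}
\end{equation}
If $S$ is not a path then $\beta '=0$. If $S$ is a path, the $\ell _{j}$ at its interior vertices are distinct.
\end{lemma}

\begin{proof}
For each edge of $S$ write $f_{3}-(ij)f_{3}=a_{ij}(y_{i}-y_{j})^{3}$, so that $a_{ji}=-a_{ij}$. If $ij$ and $jl$ are distinct edges, antisymmetrizing in $y_{i},y_{j},y_{l}$ gives $a_{ij}=a_{jl}$. At a vertex of degree at least three these relations force the $a_{ij}$ to vanish, and by connectedness they all do. In that case $f_{3}=\frac{1}{3}\beta \sum y_{j}^{3}$.

On the path $1,\ldots ,M$ the relations leave one free parameter, and
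\begin{equation*}
f_{3}=\tfrac{1}{3}\beta \sum y_{j}^{3}+\beta '\sigma ,\qquad \sigma =\sum_{i<j}(y_{i}-y_{j})^{3}.
\end{equation*}
Direct differentiation gives $L_{S}\sum y_{j}^{3}=6k\sum \deg _{S}(j)y_{j}$ for any $S$, and on the path
\begin{equation*}
L_{S}\sigma =12(1+2k)\sum_{j}(M+1-2j)y_{j}-6kM(y_{1}-y_{M})=:2k\sum_{j}\ell _{j}y_{j}.
\end{equation*}
The part of $Lf=\lambda f$ linear in $y$ is
\begin{equation*}
L_{S}f_{3}+2k\sum_{j\in S}y_{j}\sum_{m\notin S,\ m\sim j}\gamma _{m}=0.
\end{equation*}
The only linear relation among the $y_{j}$ is $\sum y_{j}=0$, and (\ref{bal}) follows.
\end{proof}

\subsection{Open chains:}

In this subsection $\chi (x)=1/x$.

\subsubsection{Case $P_{4}$}

Use the coordinates
\begin{equation*}
a=\tfrac{1}{2}(x_{2}-x_{1}),\qquad b=\tfrac{1}{2}(x_{4}-x_{3}),\qquad d=\tfrac{1}{2}(x_{1}+x_{2}-x_{3}-x_{4}).
\end{equation*}
On translation-invariant functions $2L$ becomes
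\begin{equation}
\mathcal{A}=B_{a}+B_{b}+2\partial _{d}^{2}+\frac{2k}{d+a+b}(2\partial _{d}+\partial _{a}+\partial _{b}).  \label{A}
\end{equation}

\begin{lemma}
\label{four}A homogeneous $g\in \mathcal{H}(P_{4})$ of degree $n>0$ has no terms of degree at most $2$ in $(a,b)$.
\end{lemma}

\begin{proof}
Write $g=\sum_{j}d^{n-j}g_{j}(a,b)$. There are no terms linear in $a$ or $b$, so $g_{1}=0$ and $g_{2}=\alpha a^{2}+\alpha 'b^{2}$. Lemma \ref{pairs} gives $\alpha +\alpha '=2ng_{0}$. The equation $\mathcal{A}g=0$ at $a=b=0$ then gives $n(n+1+6k)g_{0}=0$. Hence $g_{0}=0$ and $\alpha '=-\alpha $.

Suppose $\alpha \neq 0$. Since $\mathcal{A}$ is symmetric in $a,b$, we may assume that $g$ is antisymmetric in $a,b$ and $g_{2}=a^{2}-b^{2}$. Write
\begin{equation*}
\frac{(2\partial _{d}+\partial _{a}+\partial _{b})g}{d+a+b}=\sum_{j}d^{n-2-j}U_{j}(a,b).
\end{equation*}
Then
\begin{gather}
U_{j}=2(n-j)g_{j}+(\partial _{a}+\partial _{b})g_{j+1}-(a+b)U_{j-1},  \notag\\
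(B_{a}+B_{b})g_{j+2}+2(n-j)(n-j-1)g_{j}+2kU_{j}=0.  \label{rec}
\end{gather}
Successively we obtain $U_{1}=2(a-b)$ and
\begin{align*}
g_{3}&=u(a^{3}-b^{3}), & u&=-\frac{2k}{3(1+k)},\\
U_{2}&=v(a^{2}-b^{2}), & v&=2(n-3)+3u,\\
g_{4}&=w(a^{4}-b^{4}), & w&=-\frac{(n-2)(n-3)+kv}{2(3+2k)},\\
U_{3}&=z(a^{3}-b^{3})-v(a^{2}b-ab^{2}), & z&=2(n-3)u+4w-v.
\end{align*}
The coefficient of $ab^{2}$ in (\ref{rec}) for $j=3$ shows that $a^{3}b^{2}$ has coefficient $uv/2$ in $g_{5}$. So $a^{3}b$ has coefficient $uv-z+v$ in $U_{4}$. By antisymmetry $g_{6}$ has no term $a^{3}b^{3}$, and (\ref{rec}) for $j=4$ forces $uv-z+v=0$. This simplifies to
\begin{equation*}
(n-3)(n+4+6k)=6k-\frac{2k^{2}(3+2k)}{3(1+k)^{2}}.
\end{equation*}
The right side lies strictly between $4k$ and $6k$. The left side is at most $0$ for $n\leq 3$ and exceeds $6k$ for $n\geq 4$, a contradiction.
\end{proof}

\subsubsection{Case $P_{6}$}

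\begin{proposition}
\label{six}$P_{6}$ is rigid for every $k>0$.
\end{proposition}

\begin{proof}
Let $S=\{1,2,3,4\}$ and $T=\{5,6\}$, with means $s$ and $t$. Keep $a,b,d$ and $\mathcal{A}$ as in (\ref{A}), and set $c=\frac{1}{2}(x_{6}-x_{5})$ and $D=s-t$. Then $2L$ is the operator of Lemma \ref{drift} with
\begin{equation*}
\mu =\tfrac{3}{2},\qquad \ell =b-\tfrac{1}{2}d,\qquad \delta =\partial _{b}-\partial _{d}.
\end{equation*}
Let $f\in \mathcal{H}(P_{6})$ be nonzero and homogeneous of degree $n$. Let $\Phi (a,b,c,d)$, of degree $\nu $, be its leading coefficient in $D$. Lemma \ref{drift} gives
\begin{equation}
(\mathcal{A}+B_{c})\Phi =0,\qquad (\mathcal{A}+B_{c})F=(\ell \partial _{c}+c\,\delta )\Phi ,  \label{Phi}
\end{equation}
with $F$ odd in $c$. Write $\Phi =d^{p}g(a,b,c)+$ lower powers of $d$, with $g\neq 0$.

\emph{Step 1: $g$ is constant.} The first equation in (\ref{Phi}) again has the form of Lemma \ref{drift}, with $d,a,b,\partial _{b},B_{b}+B_{c}$ in the roles of $D,c,\ell ,\delta ,\mathcal{A}$. Hence $g$ satisfies the hypotheses of Proposition \ref{obs} and does not depend on $c$.

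Next let $F'=F-\frac{1}{2}dK\Phi $. By (\ref{K}), (\ref{A}) and (\ref{Phi}),
\begin{equation*}
(\mathcal{A}+B_{c})F'=(b\partial _{c}+c\partial _{b})\Phi -c\partial _{d}\Phi -\Big(2\partial _{d}+\frac{2k}{d+a+b}\Big)K\Phi .
\end{equation*}
For large $d$ the right side is $d^{p}(b\partial _{c}+c\partial _{b})g+O(d^{p-1})$. Since $F'$ is odd in $c$, and $B=B_{a}+B_{b}+B_{c}$ is injective on such polynomials, $F'$ has degree at most $p$ in $d$. Comparing coefficients of $d^{p}$ shows that $(b\partial _{c}+c\partial _{b})g$ is the image of a polynomial under $B$. By Proposition \ref{obs}, $g$ does not depend on $a$. Now $B_{b}g=0$, so $g$ is constant. We normalize $g=1$; then $p=\nu $.

\emph{Step 2: $\nu =0$.} By (\ref{Phi}), $\Phi =\sum_{i}\varepsilon _{i}(c)(-\mathcal{A})^{i}\Phi _{0}$, where $\Phi _{0}=\Phi |_{c=0}$. By Lemma \ref{fischer}, $\Phi _{0}\in \mathbf{C}[Q]\mathcal{H}(P_{4})$ with $Q=d^{2}+2a^{2}+2b^{2}$. Step 1, Lemma \ref{four} and (\ref{rad}) now show that $\nu =2j$ is even and
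\begin{equation*}
\Phi \equiv Q^{j}-\frac{2j(2j+1+6k)}{1+2k}\,c^{2}Q^{j-1}\quad \text{modulo }(a,b,c)^{3}.
\end{equation*}
Apply Lemma \ref{pairs} to $f$ and the pairs $\{3,4\}$ and $\{5,6\}$. Its right side is $O(D^{n-\nu -1})$. So the coefficients of $b^{2}$ and $c^{2}$ in $\Phi $ have sum zero. This says $j(2j+4k)=0$, and $\nu =0$.

\emph{Step 3: $n=0$.} Collapse $S$ and $T$. There $f=D^{n}$ and $\pi _{S}-\pi _{T}=\frac{3}{4}nD^{n-1}$. In (\ref{bal}) for $S$, the vertices $2,3$ give $\beta '=0$, then $1,2$ give $\beta =0$, and then $4$ gives $\gamma _{5}=0$. Thus $\alpha _{S}=\frac{3}{4}nD^{n-2}$, and $\alpha _{T}=\alpha _{S}$ by Lemma \ref{pairs}. The equation $Lf=0$ becomes
\begin{equation*}
\tfrac{3}{4}nD^{n-2}\big((n-1)+(3+6k)+(1+2k)+2k\big)=0,
\end{equation*}
so $n=0$.
\end{proof}

\subsubsection{Longer chains}

\begin{lemma}
\label{extend}Let $S$ be rigid, with at least four vertices, and not a cycle. Let $v\notin S$ be adjacent to some but not all vertices of $S$. Then $S\cup \{v\}$ is rigid in each of these cases:

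\begin{enumerate}
\item $S$ is a path and $v$ is adjacent to none of the three vertices at one end;

\item $S$ is not a path and has two vertices of different degrees in $S$ which are both adjacent, or both non-adjacent, to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in \mathcal{H}(S\cup \{v\})$ be nonzero and homogeneous of degree $n>0$. By Lemma \ref{nonvan} we may assume $h=d^{n}$ in (\ref{taylor}), where $d=s-x_{v}$. Then $\pi _{S}-\partial _{v}h=\mu nd^{n-1}$ with $\mu =1+1/|S|$. At $y=0$ and $d=1$ the equation $Lf=0$ is
\begin{equation*}
\big(|S|-1+2k|E(S)|\big)\alpha _{S}+\mu n\big(n-1+2k\deg (v)\big)=0.
\end{equation*}
So $\alpha _{S}<0$ and $\gamma _{v}=\alpha _{S}-\mu n\neq 0$ there. In either case of the lemma, (\ref{bal}) gives $\beta '=\beta =0$. Comparing a neighbor of $v$ with a non-neighbor then gives $\gamma _{v}=0$, a contradiction.
\end{proof}

\begin{proposition}
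\label{chains}$P_{N}^{r}$ is rigid for $N\geq 5r+1$. The graph obtained by deleting one vertex of $C_{N}^{r}$ is rigid for $N\geq 6r+1$.
\end{proposition}

\begin{proof}
Number the vertices from $0$. In $P_{N}^{r}$ the set $S=\{0,r,\ldots ,5r\}$ induces $P_{6}$. Adjoin the other vertices $v$ to $S$ in increasing order. Case (1) of Lemma \ref{extend} applies at every step if $r=1$, and at the step $v=1$ if $r\geq 2$. At the later steps for $r\geq 2$ the vertex $r$ has degree at least three, and case (2) applies as follows. For $1<v<3r$, the non-neighbors $4r$ and $5r$ have degrees $2$ and $1$. For $v>3r$, the non-neighbors $0$ and $1$ have degrees $r$ and $r+1$.

In $C_{N}^{r}$ the set $\{0,\ldots ,N-r-1\}$ induces the rigid graph $P_{N-r}^{r}$. If $r\geq 2$, adjoin $v=N-r,\ldots ,N-2$ in turn. The neighbor $v-r$ has degree $2r-1$ in $S$, while the neighbor $v-1$ has degree at most $2r-2$. So case (2) applies again.
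\end{proof}

\subsection{Rings:}

Let $G=C_{N}^{r}$ with $N\geq 6r+4$, and let $f$ be a translation-invariant solution, on the line or on the circle. Divide the ring, in cyclic order, into a vertex $w$, two arcs $S$ and $T$ of at least $2r+2$ vertices each, and a vertex $v$. Let $\Lambda $ be the subspace on which $S$ and $T$ are collapsed. Its coordinates are $(\xi _{1},\ldots ,\xi _{4})=(x_{w},s,t,x_{v})$, with multiplicities $(n_{1},\ldots ,n_{4})=(1,|S|,|T|,1)$.

The space $\Lambda $ contains all points at which the coordinates other than $x_{v}$ coincide. By Proposition \ref{chains} and Lemma \ref{nonvan},
\begin{equation}
\text{a solution which vanishes on }\Lambda \text{ is zero.}  \label{inj}
\end{equation}
Set $(q_{1},q_{2})=(\tau _{2},\tau _{3})$ on the line and $(q_{1},q_{2})=(u_{+},u_{-})$ on the circle.

\begin{proposition}
\label{flat}Near a generic point of $\Lambda $ there is a function $\widetilde{f}=F(q_{1},q_{2})$, with $F$ holomorphic, such that $\widetilde{f}=f$ and $L\widetilde{f}=\lambda \widetilde{f}$ on $\Lambda $.
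\end{proposition}

\begin{proof}
Let $\mathcal{Q}$ be the span of $1,x,x^{2}$ on the line and of $1,e^{\mathrm{i}x},e^{-\mathrm{i}x}$ on the circle. A nonzero $\phi \in \mathcal{Q}$ has at most two zeros, counted with multiplicity (and modulo $2\pi $ on the circle). Every $\phi \in \mathcal{Q}$ satisfies
\begin{gather}
\chi '(s-x)\big(\phi (s)-\phi (x)\big)+\chi (s-x)\phi '(s)=\tfrac{1}{2}\phi ''(s),  \label{id1}\\
\phi '(s)+\phi '(t)=2\chi (s-t)\big(\phi (s)-\phi (t)\big).  \label{id2}
\end{gather}

Apply Lemma \ref{cubic} to $S$. The vertices in positions $r+1$ and $r+2$ of the arc have no neighbors outside it. Hence $\beta '=0$, and the common value in (\ref{bal}) is $2r\beta $. The $r$-th vertex from either end has exactly one outside neighbor. Therefore $\gamma _{m}=\beta $ both for $m=w$ and for the first vertex $m$ of $T$.

At a generic point of $\Lambda $ define $\phi _{S}\in \mathcal{Q}$ by
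\begin{equation*}
\phi _{S}(s)=\pi _{S},\qquad \phi _{S}'(s)=\alpha _{S},\qquad \phi _{S}''(s)=2\beta .
\end{equation*}
By (\ref{id1}), $\phi _{S}(x_{w})=\partial _{w}f$ and $\phi _{S}(t)=\pi _{T}$. In the same way there is $\phi _{T}\in \mathcal{Q}$ with values $\pi _{S},\pi _{T},\partial _{v}f$ at $s,t,x_{v}$ and with $\phi _{T}'(t)=\alpha _{T}$.

Number the vertices so that $S$ ends at $0$. Exactly one edge joins $\{-r,1-r\}$ to $\{1,2\}$, so Lemma \ref{pairs} applies. With (\ref{id2}) it gives $\phi _{S}'(t)=\alpha _{T}$. Thus $\phi _{S}-\phi _{T}$ has three zeros, and $\phi _{S}=\phi _{T}=:\phi $. We have shown that on $\Lambda $
\begin{equation*}
\partial _{i}f=\phi (x_{i})\ \text{ for all }i,\qquad \alpha _{S}=\phi '(s),\qquad \alpha _{T}=\phi '(t).
\end{equation*}

Hence the differential of $f|_{\Lambda }$ is a combination of $d\bar{x},dq_{1},dq_{2}$, which are generically independent. By translation invariance $f|_{\Lambda }=F(q_{1},q_{2})$ locally. The symmetric function $\widetilde{f}=F(q_{1},q_{2})$ satisfies $\partial _{i}\widetilde{f}=\widetilde{\phi }(x_{i})$ at each nearby point, for some $\widetilde{\phi }\in \mathcal{Q}$ depending on the point. Its quadratic coefficients in (\ref{taylor}) are therefore $\widetilde{\phi }'(s)$ and $\widetilde{\phi }'(t)$. On $\Lambda $, $\widetilde{\phi }$ and $\phi $ agree at four points, so they are equal. Thus $f-\widetilde{f}$ vanishes to third order on $\Lambda $, and $(L-\lambda )(f-\widetilde{f})$ vanishes there.
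\end{proof}

The action of $L$ on functions of $q_{1},q_{2}$, used next, was computed for $r=1$ in \cite{E2}.

\subsubsection{Proof of Theorem \ref{T1}}

Only $\mathcal{H}(C_{N}^{r})$ remains to be found. It contains $\tau _{3}$, because the graph is regular. Let $f\in \mathcal{H}(C_{N}^{r})$ be homogeneous of degree $n$. We have
\begin{equation*}
\nabla \tau _{2}\cdot \nabla \tau _{2}=4\tau _{2},\qquad \nabla \tau _{2}\cdot \nabla \tau _{3}=6\tau _{3},\qquad \nabla \tau _{3}\cdot \nabla \tau _{3}=9(\tau _{4}-\tau _{2}^{2}/N).
\end{equation*}
So $L\widetilde{f}$ equals $9F_{22}\tau _{4}$ plus a function of $\tau _{2},\tau _{3}$, where subscripts on $F$ denote derivatives. The functions $\tau _{2},\tau _{3},\tau _{4}$ are independent on $\Lambda $, so $F_{22}=0$. By homogeneity
\begin{equation*}
\widetilde{f}=c_{0}\tau _{2}^{n/2}+c_{1}\tau _{2}^{(n-3)/2}\tau _{3}.
\end{equation*}
Now (\ref{rad}) gives $nc_{0}=(n-3)c_{1}=0$. So $f$ agrees on $\Lambda $ with an element of $\mathbf{C}\oplus \mathbf{C}\tau _{3}$, and by (\ref{inj}) it equals that element. \qed

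\subsubsection{Proof of Theorem \ref{T2}}

Let $U_{\pm }=\sum_{j}e^{\pm 2\mathrm{i}(x_{j}-\bar{x})}$. Differentiation gives
\begin{gather*}
Lu_{\pm }=-(1-1/N+2kr)u_{\pm },\\
\nabla u_{+}\cdot \nabla u_{-}=N-u_{+}u_{-}/N,\qquad \nabla u_{\pm }\cdot \nabla u_{\pm }=u_{\pm }^{2}/N-U_{\pm }.
\end{gather*}
Hence the four functions in the theorem are eigenfunctions; let $\mathcal{U}$ be their span. By Proposition \ref{flat}, $F_{11}U_{+}+F_{22}U_{-}$ is a function of $u_{+},u_{-}$ on $\Lambda $.

Put $z_{a}=e^{\mathrm{i}(\xi _{a}-\bar{x})}$ and $\Pi (z)=\prod_{a=1}^{4}(z-z_{a})$, and consider the vector field
\begin{equation*}
X=\sum_{a=1}^{4}\frac{z_{a}}{n_{a}\Pi '(z_{a})}\frac{\partial }{\partial \xi _{a}}.
\end{equation*}
The sum $\sum_{a}z_{a}^{j}/\Pi '(z_{a})$ equals $0$ for $j=0,1,2$, equals $1$ for $j=3$, and equals $-1/\Pi (0)$ for $j=-1$. So $X$ annihilates $\bar{x},u_{+},u_{-}$, while $XU_{+}=2\mathrm{i}$ and $XU_{-}=2\mathrm{i}/\Pi (0)$. It follows that $F_{11}+F_{22}/\Pi (0)=0$. The function
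\begin{equation*}
X\log \Pi (0)=\mathrm{i}\sum_{a}\frac{z_{a}}{n_{a}\Pi '(z_{a})}
\end{equation*}
is not zero, since $n_{1}\neq n_{2}$ gives it a pole along $z_{1}=z_{2}$. Applying $X$ once more therefore gives $F_{22}=F_{11}=0$, that is, $\widetilde{f}\in \mathcal{U}$. The element $(L-\lambda )\widetilde{f}$ of $\mathcal{U}$ vanishes on $\Lambda $, where $u_{+}$ and $u_{-}$ are independent, so it is zero. By (\ref{inj}), $f=\widetilde{f}$. \qed

\subsection{Three particles:\label{three}}

For $P_{3}$ let $f=\sum_{j=0}^{n}c_{j}(x_{1}-x_{2})^{j}(x_{3}-x_{2})^{n-j}$. With $c_{-1}=c_{n+1}=0$, the equation $Lf=0$ is equivalent to
\begin{equation*}
(j+1)(j+2k)c_{j+1}+\big(j(n-j)+kn\big)c_{j}+(n-j+1)(n-j+2k)c_{j-1}=0
\end{equation*}
for $0\leq j\leq n$. Take $n=7$ and $c_{7-j}=-c_{j}$, so that only $j\leq 3$ need be checked. The equations for $j=0,1,3$ are solved by
\begin{equation*}
c_{0}=2,\qquad c_{1}=-7,\qquad c_{2}=\frac{21(k-2)}{2(1+2k)},\qquad c_{3}=\frac{10(k+2)}{k}\,c_{2}.
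\end{equation*}
The equation for $j=2$ becomes $51k^{3}+8k^{2}-280k-240=0$, which has a root between $2$ and $3$. For that $k$, $f$ is a nonzero solution which changes sign when $x_{1}$ and $x_{3}$ are exchanged. Thus the conjecture of \cite{AJK} is false for the open chain with $N=3$.

\section{Integrals of Motion}

We continue an integral around a pole of $V$. The use of branching as an obstruction to integrability is familiar from the work of Ziglin \cite{Z}. Taniguchi \cite{T} derived reflection symmetry of commuting operators from inverse-square poles with generic couplings. The argument below uses the simple poles of the three-body term and applies at every coupling.

Throughout this section $G$ is connected and not complete. Write $x_{ij}=x_{i}-x_{j}$ and $p_{ij}=p_{i}-p_{j}$, let $\{f,g\}=\partial _{p}f\cdot \partial _{x}g-\partial _{x}f\cdot \partial _{p}g$, and for each edge set
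\begin{equation*}
\varphi _{ij}=\frac{1}{p_{ij}}\sum_{l\neq i,j}(A_{il}-A_{jl})\,\chi \Big(\frac{M_{ijl}}{p_{ij}}\Big),\qquad M_{ijl}=x_{il}p_{ij}-x_{ij}p_{il}.
\end{equation*}
On the line, $\varphi _{ij}=\sum_{l}(A_{il}-A_{jl})/M_{ijl}$. With $z_{i}=(x_{i},p_{i})$, the Hamiltonian flow of $M_{ijl}$ is, up to sign,
\begin{equation}
\dot{z}_{i}=z_{j}-z_{l},\qquad \dot{z}_{j}=z_{l}-z_{i},\qquad \dot{z}_{l}=z_{i}-z_{j}.  \label{rot}
\end{equation}
This is a circle group of plane rotations in $SO(N-1)$. Note that $A_{il}\neq A_{jl}$ exactly when $\{i,j,l\}$ induces a path.

We order the vertices so that, for each $m\geq 3$, the first $m$ of them induce a connected, non-complete graph in which the $m$-th lies on an induced $P_{3}$. To do so, start with an induced $P_{3}$ and repeatedly adjoin a vertex $v$ adjacent to the current set. If $v$ is adjacent to the whole set, it forms an induced $P_{3}$ with a non-adjacent pair. Otherwise it forms one with an edge joining a neighbor of $v$ to a non-neighbor.

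\subsection{The residue condition:}

\begin{proposition}
\label{res}Let $q$ be the principal symbol of an integral of order $m$. Then $q$ is a polynomial of degree at most $m$ in $x$, and $p\cdot \partial _{x}q=0$. For each edge, $\{q,\varphi _{ij}\}$ is zero or is the principal symbol of an integral of order $m-2$.
\end{proposition}

\begin{proof}
Include $\omega ^{2}|x|^{2}$ in $V$. Write the Weyl symbol of the integral as $\sum_{j\leq m}q_{j}$, with $q_{j}$ homogeneous of degree $j$ in $p$. Commutation with $H$ means
\begin{equation}
2p\cdot \partial _{x}q_{j}=\{q_{j+2},V\}+R_{j},  \label{moyal}
\end{equation}
where $R_{j}$ is a sum of products of derivatives of $V$ with $p$-derivatives of $q_{j+4},q_{j+6},\ldots $. In the classical case $R_{j}=0$.

By $\mathfrak{sl}_{2}$ theory, $p\cdot \partial _{x}$ is injective on polynomials homogeneous of degree $j+1$ in $x$ and $j$ in $p$. Apply this to Taylor expansions. It shows that the derivatives of order $j+1$ of the coefficients of $q_{j}$ are constant linear combinations of the derivatives of order $j$ of the coefficients of $p\cdot \partial _{x}q_{j}$. So $q_{m}$ and $q_{m-1}$ are polynomials of degrees at most $m$ and $m-1$ in $x$. Each lower $q_{j}$ is obtained by repeated integration of closed forms. It is therefore analytic, and continues along every path in $\mathbf{C}^{N}$ which avoids the poles of $V$.

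For generic $(x,p)$ continue along $x+tp$, where $t$ runs over a loop from $0$ enclosing only the pole $t=-x_{ij}/p_{ij}$. The result is another integral. It differs from the first by an integral of order at most $m-2$, and is the same for all nearby $(x,p)$. The map $(x,p)\mapsto (x+tp,p)$ is canonical and preserves $q$. So by (\ref{moyal}) the change in $q_{m-2}$ is
\begin{equation*}
\frac{1}{2}\oint \{q,V\}(x+tp,p)\,dt=\pi \mathrm{i}\,\{q,\operatorname{Res}V(x+tp)\}.
\end{equation*}
Since $\chi '$ and $\chi ^{2}$ are even, only the cross terms in (\ref{V}) have a residue, and it equals $2k^{2}\varphi _{ij}$.
\end{proof}

\begin{lemma}
\label{inv}On the line, a polynomial $q$ with $\{q,\varphi _{ij}\}=0$ for all edges is $SO(N-1)$-invariant.
\end{lemma}

\begin{proof}
For $N=3$ we have $\varphi _{ij}=\pm 1/M_{123}$, and the claim is clear. Let $N>3$, let $v$ be the last vertex, and let $S$ consist of the others. We may assume that $q$ is homogeneous and independent of the mean $\bar{z}$ of the $z_{i}$. Since the group is connected we may replace $q$ by $q^{2}$, and so assume that its degree is even.

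Let $\bar{z}_{S}$ be the mean over $S$. Use the coordinates $\zeta =z_{v}-\bar{z}_{S}$ and $Z=(z_{j}-\bar{z}_{S})_{j\in S}\in \mathbf{R}^{2}\otimes \mathcal{E}$, where $\mathcal{E}$ is the sum-zero subspace of $\mathbf{R}^{S}$. Let $\widehat{q}$ be the part of $q$ of highest degree in $\zeta $. It is annihilated by the part of highest degree in $\zeta $ of the Hamiltonian vector field of each $\varphi _{ij}$. For edges within $S$ these parts are the fields belonging to the graph $S$. By induction, $\widehat{q}$ is $SO(\mathcal{E})$-invariant.

By the choice of ordering there is an edge $vj$ for which
\begin{equation*}
\psi (\eta )=\sum_{l\neq v,j}\frac{A_{vl}-A_{jl}}{\eta _{j}-\eta _{l}},\qquad \eta \in \mathcal{E},
\end{equation*}
is not zero. Put $\eta _{l}=\det (\zeta ,Z_{l})$. By (\ref{rot}), the leading part of the field of $\varphi _{vj}$ is $\dot{\zeta}=0$, $\dot{Z}=\pm \zeta \otimes \nabla \psi (\eta )$.

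Fix a point with $\eta \neq 0$, and let $W$ be the gradient at $0$ of $e\mapsto \widehat{q}(\zeta ,Z+\zeta \otimes e)$ on $\mathcal{E}$. By invariance,
\begin{equation*}
RW\cdot \nabla \psi (R\eta )=0
\end{equation*}
for all $R\in SO(\mathcal{E})$ for which it is defined. Let $R\eta $ approach a generic point of a polar hyperplane of $\psi $. In the limit $RW$ is orthogonal to the normal of that hyperplane. Composing $R$ with rotations fixing $\eta $ shows that $W$ is orthogonal to $\eta ^{\perp }$, so it is a multiple of $\eta $. Euler's identity $\eta \cdot \nabla \psi =-\psi $ then gives $W=0$.

Thus $\widehat{q}$ depends on $Z$ only through $\eta $, and by invariance and homogeneity $\widehat{q}=a(\zeta )(\eta \cdot \eta )^{m}$. The coefficients of $\eta \cdot \eta $, as a polynomial in $Z$, have no common factor. So $a$ is a polynomial, and its degree is even. The matrix
\begin{equation*}
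\Gamma =\sum_{i}(z_{i}-\bar{z})(z_{i}-\bar{z})^{T}=\frac{N-1}{N}\zeta \zeta ^{T}+\sum_{j\in S}Z_{j}Z_{j}^{T}
\end{equation*}
is $SO(N-1)$-invariant. Up to constants, the leading parts of its entries are the quadratic monomials in $\zeta $, and the leading part of $\det \Gamma $ is $\eta \cdot \eta $. So some homogeneous invariant has leading part $\widehat{q}$. Subtracting it preserves the hypothesis and lowers the degree of $q$ in $\zeta $. Repeating this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T3}:}

\subsubsection{The circle}

Let $q$ be the principal symbol of an integral, and $\theta _{l}=M_{ijl}/p_{ij}$. By Proposition \ref{res} the following is a polynomial:
\begin{equation*}
\{q,\varphi _{ij}\}=\sum_{l}(A_{il}-A_{jl})\Big(\frac{\{q,\theta _{l}\}}{p_{ij}}\chi '(\theta _{l})-\frac{\{q,p_{ij}\}}{p_{ij}^{2}}\chi (\theta _{l})\Big).
\end{equation*}
The functions $1,\chi (\theta _{l}),\chi '(\theta _{l})$ are linearly independent over the rational functions, because of their poles on the infinitely many hypersurfaces $\theta _{l}\in 2\pi \mathbf{Z}$. So $q$ commutes with $p_{ij}$ and $M_{ijl}$ whenever $A_{il}\neq A_{jl}$.

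If $\dim U\geq 2$ and a plane $U'$ meets $U$ in a line, then $\mathfrak{so}(U)$ and $\mathfrak{so}(U')$ generate $\mathfrak{so}(U+U')$. By the ordering of the vertices, the rotations just found generate $SO(N-1)$. Hence $q$ is invariant under this group, and so under all translations of $x$ with sum zero. The equation $p\cdot \partial _{x}q=0$ now shows that $q$ does not depend on $x$. It is therefore a polynomial in $\sum p_{i}$ and $|p|^{2}$. Subtract the corresponding polynomial in $\sum \partial _{i}$ and $H$, and use induction on the order.

\subsubsection{The line}

Use induction on the order. By Proposition \ref{res},
\begin{equation*}
\{q,\varphi _{ij}\}=-\sum_{l}(A_{il}-A_{jl})\frac{\{q,M_{ijl}\}}{M_{ijl}^{2}}
\end{equation*}
is an invariant polynomial. The $M_{ijl}$ are irreducible and pairwise non-proportional, so each term is a polynomial. Each term has mean zero over the circle group (\ref{rot}), hence over $SO(N-1)$. Thus $\{q,\varphi _{ij}\}=0$, and $q$ is invariant by Lemma \ref{inv}.

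For $N\geq 4$ the invariants are the polynomials in the two components of $\bar{z}$ and the three entries of $\Gamma $. The Poisson bracket on these five variables has generic rank $4$. So any four Poisson-commuting invariants are algebraically dependent.

Let $\mathcal{C}$ be a commutative algebra of integrals, and fix a monomial order. The principal symbols of $\mathcal{C}$ Poisson-commute, so the exponents of their leading monomials span a lattice of rank at most $3$. For an integral of order at most $m$ this monomial has degree at most $2m$. Hence the elements of $\mathcal{C}$ of order at most $m$ form a space of dimension $O(m^{3})$. Four algebraically independent elements would give growth of order $m^{4}$.

Both arguments apply unchanged to classical integrals. \qed

\section{Discussion}

\subsection{Application:}

Let $\omega >0$ and let $G$ be one of the graphs in Theorem \ref{T1}. Every eigenfunction of $H$ which is a polynomial times the ground state is a combination of
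\begin{equation*}
H_{m}(\sqrt{\omega N}\,\bar{x})\,L_{j}^{(\alpha )}(\omega \tau _{2})\,g\,\psi _{0}\,e^{-\omega |x|^{2}/2},\qquad \alpha =\deg g+\frac{N-3}{2}+k|E(G)|.
\end{equation*}
Here $H_{m}$ and $L_{j}^{(\alpha )}$ are Hermite and Laguerre polynomials, $g=1$ for a chain, and $g=1$ or $\tau _{3}$ for a ring. The energy is $\omega (N+2k|E(G)|+2m+4j+2\deg g)$. For the ring with $r=1$ these are the scalar families of \cite{E1}.

After division by the ground state these functions depend only on $\bar{x},\tau _{2},\tau _{3}$, so they do not span the Hilbert space. Polynomial methods therefore cannot produce a complete set of eigenfunctions for these models.

\subsection{Further work:}

The proof of Theorem \ref{T1} needs room for several clusters. For $r=1$ it leaves the symmetry conjecture undecided for open chains with $N=4,5$ and for rings with $4\leq N\leq 9$. Section \ref{three} shows that exceptional couplings can occur when $N$ is small. Theorem \ref{T3} has no such restriction. We have not determined the energies of the non-polynomial eigenfunctions.

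\end{document}
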